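\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tan}{\operatorname{Tan}}
\def\pf{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{A short proof of partial regularity for minimizing harmonic maps at a phase interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Phase transitions with higher dimensional wells lead to pairs of minimizing harmonic maps whose traces are coupled along an interface. Lin and Wang showed that the discontinuities on the interface form a set of dimension at most $n-3$, which is discrete when $n=3$. We give a short, self-contained proof, valid whenever the targets and the coupling are compact $C^1$ manifolds. Every comparison map is given by an explicit formula. No extension lemma of Schoen--Uhlenbeck or Luckhaus type is needed, nor a compactness theorem for minimizers, nor tangent maps.
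\end{abstract}

\section{Introduction}

This note concerns the sharp interface limit of the energy
$$\int_\Omega\big(|\nabla u|^2+\epsilon^{-2}F(u)\big)\,dx,$$
where the potential $F\ge0$ vanishes on two disjoint compact submanifolds $N^\pm\subset\R^k$. Under suitable hypotheses, Lin, Pan and Wang \cite{LPW} found the first two terms of the least energy as $\epsilon\to0$. The first is a multiple of the area of a minimal hypersurface $\Gamma$. The second is the least Dirichlet energy of two maps, defined on the two sides of $\Gamma$ with values in $N^+$ and $N^-$, whose traces realize the distance between the wells. The regularity of such maps at $\Gamma$ was studied by Lin and Wang \cite{LW}.

We recall the problem. Let $\Omega\subset\R^n$, $n\ge3$, be a bounded smooth domain, and let $\Gamma\subset\Omega$ be a smooth hypersurface that divides it into two parts $\Omega^\pm$. Given boundary values $g$ and a set
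$$M\subset N:=N^+\times N^-\subset\R^{2k}$$
of permitted pairs of traces, one minimizes
$$\frac12\int_{\Omega^+}|\nabla u^+|^2+\frac12\int_{\Omega^-}|\nabla u^-|^2,\qquad u^\pm=u|_{\Omega^\pm},$$
over
$$\mathcal A=\big\{u:\ u^\pm\in H^1(\Omega^\pm,N^\pm),\ \ u|_{\partial\Omega}=g,\ \ (u^+,u^-)\in M\ \text{a.e. on }\Gamma\big\}.$$
In \cite{LW} the constraint is $u^-=\Phi^+(u^+)$, where $\Phi^+:M^+\to M^-$ is a $C^1$ diffeomorphism between compact connected $C^1$ submanifolds $M^\pm\subset N^\pm$. This is the case where $M$ is the graph of $\Phi^+$.

Let $\mathcal S(u)$ be the set of points of $\Omega$ at which $u^+$ or $u^-$, regarded as a map on $\Omega^\pm\cup\Gamma$, is discontinuous. The following statement contains the main result of Lin and Wang, \cite[Theorem 1.2]{LW}.

\begin{theorem}\label{main}
Let $N^\pm\subset\R^k$ and $M\subset N^+\times N^-$ be compact $C^1$ submanifolds without boundary, and let $u$ minimize the energy in $\mathcal A$. Then\\
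(i) for $n=3$, the set $\mathcal S(u)\cap\Gamma$ is discrete; and\\
(ii) for $n\ge4$, its Hausdorff dimension is at most $n-3$.\\
Both assertions hold for the larger set of points of $\Gamma$ that have no neighborhood in which $u^+$ and $u^-$ are H\"older continuous.
\end{theorem}

The proof in \cite{LW} follows the scheme of Schoen and Uhlenbeck \cite{SU}, which Hardt and Lin \cite{HL} and Duzaar and Steffen \cite{DS1,DS2} had adapted to free boundaries. It rests on an extension lemma, proved by induction on the dimension. That lemma is used for small energy regularity, and again for the strong convergence of blow-ups required by Federer's dimension reduction. Later accounts of the interior theory, such as \cite{Si,Li}, use instead the lemma of Luckhaus \cite{Lu}, which is also built by induction over the skeleta of a cell decomposition.

We avoid these constructions by two observations. First, if the energy is small, monotonicity keeps all local averages of the map close to the target. A mollification therefore gives a comparison map, and a single formula, \eqref{R} below, restores both constraints. Second, the bound $n-3$ needs only that, near a singular point, the map cannot be almost constant in $n-2$ directions. If it were, its energy would concentrate along a plane of codimension two. A piece of this concentration can be removed by shrinking its cross-sections to a point, which costs nothing in the limit because the Dirichlet integral in two variables is dilation invariant.

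Most of the ingredients have a history. Mollification with a variable radius is used in \cite{SU}, and its method is carried over to free boundaries in \cite{DS1}. Deducing energy decay from a Caccioppoli-type inequality and a linear blow-up is the method of \cite{HKL,HL}, followed also in \cite{LW}. X.~Wang \cite{W} folds the two phases into one map, for a general smooth $M$, in his study of the heat flow. Blowing up energy measures to flat ones is due to Lin \cite{Lin}. Flat concentrations are excluded by comparison, for biharmonic maps, in \cite{Sc,Ma}, and our shrinking map is the dipole construction of \cite{BCL} used in reverse. The final covering is the usual cone-splitting argument, cf.\ \cite{Si,CN}. The contribution here is the treatment of the constraint by \eqref{R}, and an arrangement of these ideas in which extension lemmas and strong compactness play no part.

The whole proof is in \S2. It uses standard facts about Sobolev spaces, measures and harmonic functions, but no result on harmonic maps, not even in the interior.

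\section{Proof of Theorem \ref{main}}

\subsection{Reduction to a Half Space}

Let $H=\{x_n>0\}$ and $\Gamma_0=\partial H$. Unless stated otherwise, balls have their centers in $\overline H$. We write $B_r^+(x_0)=B_r(x_0)\cap H$ and
$$E(W;K)=\int_{K\cap H}|\nabla W|^2,\qquad \Theta_W(x_0,r)=r^{2-n}E(W;B_r(x_0)).$$
For an open set $O\subset\R^n$, a map $W\in H^1(O\cap H,N)$ is {\it admissible} if its trace on $O\cap\Gamma_0$ has values in $M$. It is {\it $\kappa$-minimizing} in $O$ if moreover
$$E(W;K)\le(1+\kappa)E(V;K)$$
whenever $V$ is admissible and $V=W$ outside a compact set $K\subset O$.

The theorem is local, so fix a point of $\Gamma$. Move it to the origin and flatten $\Gamma$ by a smooth diffeomorphism whose differential at that point is orthogonal. Then $u$ minimizes $\int\gamma^{ij}\partial_iu\cdot\partial_ju$ near $0$, where $\gamma$ is a smooth symmetric matrix with $\gamma(0)=I$, and derivatives are taken on each side of $\Gamma_0$ separately. Set
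$$U(x',x_n)=\big(u^+(x',x_n),\,u^-(x',-x_n)\big),\qquad x_n>0.$$
An admissible comparison map for $U$ unfolds to one for $u$. Hence
\begin{equation}\label{almost}
U\ \text{is $CR$-minimizing in $B_R$ for all small $R$.}
\end{equation}

Call a ball {\it basic} if it is centered on $\Gamma_0$ or contained in $H$. Growth estimates need only be checked on such balls.

\begin{lemma}\label{basic}
Let $\beta\ge0$ and $W\in H^1(O\cap H)$. If
$$\Theta_W(x_0,s)\le C(s/r)^\beta\,\Theta_W(x_0,r),\qquad 0<s\le r,$$
holds for all basic balls $B_r(x_0)\subset O$, then it holds with a larger $C$ for all balls $B_r(x_0)\subset O$.
\end{lemma}

\pf The case $s\ge r/4$ is trivial. Let $\hat x$ be the projection of $x_0$ on $\Gamma_0$, and $d=|x_0-\hat x|$. If $d\ge r/4$, use the basic ball $B_{r/4}(x_0)$. If $d\le s<r/4$, use
$$B_s(x_0)\subset B_{2s}(\hat x)\subset B_{r/2}(\hat x)\subset B_r(x_0).$$
If $s<d<r/4$, first pass from radius $s$ to radius $d$ in the basic ball $B_d(x_0)$. \qed

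\subsection{Boundary Monotonicity Inequality}

\begin{lemma}\label{mono}
There are $R_0,C_0>0$ such that $W=U$ satisfies
\begin{equation}\label{growth}
\Theta_W(x_0,s)\le C_0\,\Theta_W(x_0,r),\qquad 0<s\le r,
\end{equation}
for every ball $B_r(x_0)\subset B_{R_0}$. Moreover, for each $x_0\in\Gamma_0\cap B_{R_0}$,
\begin{equation}\label{defect}
D(x_0,r):=\int_{B_r^+(x_0)}\frac{|(x-x_0)\cdot\nabla U|^2}{|x-x_0|^n}\,dx\longrightarrow0\quad\text{as }r\to0.
\end{equation}
\end{lemma}

\pf We use the classical radial comparison for the unfolded map $u$. Consider a ball $B_r(x_0)$ that is centered on $\Gamma_0$ or lies on either side of it. Make the affine change of variables $x\mapsto\gamma(x_0)^{-1/2}(x-x_0)$, which distorts distances by a factor at most $2$ if $R_0$ is small. Up to a constant factor, the coefficients become $I+O(|x|)$. The interface becomes a hyperplane that passes through $0$ or misses $B_{r/2}$. Thus, for a.e.\ $t<r/2$, the map $u(tx/|x|)$ is a comparison map in $B_t$. With $h(t)=\int_{B_t}|\nabla u|^2$, minimality gives
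$$(n-2)h(t)\le(1+Ct)\,t\Big(h'(t)-\int_{\partial B_t}\Big|\frac{\partial u}{\partial|x|}\Big|^2\Big).$$
Hence, for a larger $C$,
$$\frac{d}{dt}\big(e^{Ct}t^{2-n}h(t)\big)\ge\int_{\partial B_t}\frac{|x\cdot\nabla u|^2}{|x|^n}.$$
Integrate this and undo the change of variables, which preserves the radial vector field. After folding, we obtain \eqref{growth} on basic balls and the finiteness of the integral in \eqref{defect}. Lemma \ref{basic} and dominated convergence finish the proof. \qed

Let $\cM_\kappa(O)$ be the class of $\kappa$-minimizing maps in $O$ that satisfy \eqref{growth} on every ball in $O$. These classes are preserved by restriction, by dilation, and by rigid motions of $H$. From now on, constants may depend on $n$, $N$, $M$ and $C_0$.

\subsection{Comparison Maps}

Nearest point projections need not exist for $C^1$ manifolds. The following well-known substitute is enough.

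\begin{lemma}\label{retract}
Let $S\subset\R^{2k}$ be a compact $C^1$ submanifold without boundary. There is a $C^1$ map $\pi_S:\R^{2k}\to\R^{2k}$ that is the identity on $S$ and outside a compact set, and that sends a neighborhood of $S$ into $S$.
\end{lemma}

\pf Near a point of $S$, take $C^1$ coordinates $(s,t)$ ranging over a product of balls, with $S=\{t=0\}$. For a cutoff function $\chi$ equal to $1$ near that point, extend $(s,t)\mapsto(s,(1-\chi(s,t))t)$ by the identity. By compactness we get maps $\sigma_1,\dots,\sigma_l$ fixing $S$, and open sets $O_1,\dots,O_l$ covering $S$, with $\sigma_i(O_i)\subset S$. Put $\pi_S=\sigma_l\circ\dots\circ\sigma_1$. A point of $S\cap O_i$ has a neighborhood that $\sigma_{i-1}\circ\dots\circ\sigma_1$ sends into $O_i$, and $\pi_S$ sends this neighborhood into $S$. \qed

The differential $D\pi_S$ is bounded and uniformly continuous. For $a\in S$, $D\pi_S(a)$ is a linear projection onto the tangent space $\Tan(a,S)$. Define
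\begin{equation}\label{R}
f(p)=p-\pi_M(p),\qquad \cR(X,Y)=\pi_N\big(\pi_M(X)+Y\big).
\end{equation}
Both maps are Lipschitz, $f=0$ on $M$, and $\cR(p,f(p))=p$ for $p\in N$. There is $\delta>0$ such that, for $H^1$ maps $X$ and $Y$, the map $\cR(X,Y)$ is admissible provided
\begin{equation}\label{adm}
\begin{cases}
\dist(\pi_M(X)+Y,N)\le\delta&\text{in }H,\\
Y=0\ \text{ and }\ \dist(X,M)\le\delta&\text{on }\Gamma_0.
\end{cases}
\end{equation}
The only exact condition here, $Y=0$ on $\Gamma_0$, is linear. So we can mollify, perturb or cut off the pair $(W,f(W))$, and then apply $\cR$. We shall do each of these once.

Lemmas \ref{cacc} and \ref{decay} below are written for balls centered on $\Gamma_0$. They hold with the same proofs for balls contained in $H$: replace $M$ by $N$, and omit the reflections and the conditions on $\Gamma_0$.

\begin{lemma}\label{cacc}
There are $\epsilon_1,C>0$ such that, if $W\in\cM_1(B_{4r})$ and $\Theta_W(0,4r)\le\epsilon_1^2$, then for all $p\in M$ and all integers $m\ge1$,
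$$\Theta_W(0,r)\le\frac Cm\,\Theta_W(0,4r)+Cm^2r^{-n}\int_{B_{4r}^+}|W-p|^2.$$
\end{lemma}

\pf Scale so that $r=1$. Extend $W$ evenly across $\Gamma_0$, and let $Y$ be the odd extension of $f(W)|_H$. Both belong to $H^1(B_4)$, and
$$|\nabla Y|\le C|\nabla W|,\qquad |Y|\le C|W-p|.$$
Choose $t\in(1,2]$ so that the shell $A=B_t\setminus B_{t-1/m}$ carries at most $1/m$ of the energy of $W$. Let $\varphi\in C_c^\infty(B_1)$ be a radial mollifier, put $\tau=1/(4m)$, and for $G\in H^1(B_4)$ define
$$\rho(x)=\min\big\{\tau,\tfrac12(t-|x|)_+\big\},\qquad G_\rho(x)=\int G(x+\rho(x)\xi)\,\varphi(\xi)\,d\xi.$$
The maps $x\mapsto x+\rho(x)\xi$, $|\xi|<1$, are uniformly bi-Lipschitz, equal the identity outside $B_t$, and send $B_t\setminus B_{t-2\tau}$ into $A$. In $B_{t-2\tau}$, $G_\rho$ is the ordinary mollification at scale $\tau$. Therefore $G_\rho\in H^1(B_4)$, $G_\rho=G$ outside $B_t$, and for any constant $b$,
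\begin{equation}\label{moll}
\int_{B_t}|\nabla G_\rho|^2\le C\int_A|\nabla G|^2+Cm^2\int_{B_t}|G-b|^2.
\end{equation}

The map $V=\cR(W_\rho,Y_\rho)$ equals $W$ in $B_4^+\setminus B_t$. We check \eqref{adm} at a point $x\in B_t\cap\overline H$, noting that $W_\rho$ and $Y_\rho$ are continuous in $B_t$. Let $B=B_{\rho(x)}(x)$. By \eqref{growth}, $\Theta_W(x,\rho(x))\le C_0\Theta_W(x,2)\le C\epsilon_1^2$. The Poincar\'e inequality then gives
$$\frac1{|B|}\int_B\big(|W-W_\rho(x)|^2+|Y-Y_\rho(x)|^2\big)\le C\epsilon_1^2.$$
On $B\cap H$, which is at least half of $B$, we have $\pi_M(W)+Y=W\in N$. Hence
$$\dist\big(\pi_M(W_\rho(x))+Y_\rho(x),N\big)\le C\epsilon_1.$$
If $x\in\Gamma_0$, then $Y_\rho(x)=0$ because $Y$ is odd, and by the trace inequality
$$\dist(W_\rho(x),M)^2\le C\rho(x)^{1-n}\int_{B\cap\Gamma_0}|W-W_\rho(x)|^2\le C\epsilon_1^2.$$
So $V$ is admissible if $\epsilon_1$ is small, and $E(W;B_t)\le2E(V;B_t)$. Now apply \eqref{moll} with $(G,b)=(W,p)$ and $(G,b)=(Y,0)$. \qed

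\subsection{Small Energy Regularity}

\begin{lemma}\label{decay}
There are $\epsilon_2>0$ and $\theta\in(0,\frac18)$ such that, if $W\in\cM_{\epsilon_2}(B_r)$ and $\Theta_W(0,r)\le\epsilon_2^2$, then
$$\Theta_W(0,\theta r)\le\tfrac12\Theta_W(0,r).$$
\end{lemma}

\pf Fix $\theta\in(0,\frac18)$ and suppose that no $\epsilon_2$ works. Then there are $W_j\in\cM_{\kappa_j}(B_1)$ with
$$\kappa_j\to0,\qquad \delta_j^2:=E(W_j;B_1)\to0,\qquad \Theta_{W_j}(0,\theta)>\tfrac12\delta_j^2.$$
By the Poincar\'e and trace inequalities, the mean of $W_j$ is within $C\delta_j$ of a point $a_j\in M$, and $v_j=(W_j-a_j)/\delta_j$ is bounded in $H^1(B_1^+)$. Along a subsequence, $a_j\to a\in M$, and $v_j\to v$ weakly in $H^1$, strongly in $L^2$, a.e.\ in $B_1^+$, and a.e.\ on $B_1\cap\Gamma_0$. Passing to the limit in
$$v_j=\delta_j^{-1}\big(\pi_N(a_j+\delta_jv_j)-\pi_N(a_j)\big)$$
shows that $v\in\Tan(a,N)$ a.e. In the same way, $v\in\Tan(a,M)$ a.e.\ on $\Gamma_0$.

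Let $\zeta\in C_c^\infty(B_1,\Tan(a,N))$ have values in $\Tan(a,M)$ on $\Gamma_0$, and put $P=D\pi_M(a)$. By \eqref{adm}, for large $j$,
$$V_j=\cR\big(W_j+\delta_j\zeta,\ f(W_j)+\delta_j(I-P)\zeta\big)$$
is admissible, and it equals $W_j$ off the support of $\zeta$. To expand its energy, let $\pi$ be $\pi_M$ or $\pi_N$, and let $\xi_j$ be uniformly bounded maps with $\nabla\xi_j\to\nabla\zeta$ in $L^2$. Then the quotients $\delta_j^{-1}(\pi(W_j+\delta_j\xi_j)-\pi(W_j))$ are uniformly bounded, and their gradients are
$$\big(D\pi(W_j+\delta_j\xi_j)-D\pi(W_j)\big)\nabla v_j+D\pi(W_j+\delta_j\xi_j)\nabla\xi_j.$$
These converge to $D\pi(a)\nabla\zeta$ in $L^2$, since $D\pi$ is bounded and uniformly continuous and $W_j\to a$ a.e. Taking $\pi=\pi_M$ and $\xi_j=\zeta$, we find that $V_j=\pi_N(W_j+\delta_j\xi_j')$, with $\xi_j'$ uniformly bounded and $\nabla\xi_j'\to\nabla\zeta$ in $L^2$. Taking next $\pi=\pi_N$ and $\xi_j=\xi_j'$, we get
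$$\delta_j^{-1}\nabla V_j=\nabla v_j+\nabla\zeta+o(1)\quad\text{in }L^2(B_1^+).$$
As $\int|\nabla v_j|^2=1$, almost minimality yields $0\le2\int\nabla v\cdot\nabla\zeta+\int|\nabla\zeta|^2$ in the limit. Replacing $\zeta$ by small multiples of either sign gives
$$\int_{B_1^+}\nabla v\cdot\nabla\zeta=0.$$
Hence the component of $v$ in $\Tan(a,M)$ extends evenly to a harmonic function in $B_1$. The orthogonal component vanishes on $\Gamma_0$ and extends oddly to a harmonic function. Since $E(v;B_1)\le1$, we have $|\nabla v|\le C$ in $B_{1/2}^+$, and also $v(0)\in\Tan(a,M)$.

For large $j$, the points $p_j=\pi_M(a_j+\delta_jv(0))$ lie in $M$, and $(p_j-a_j)/\delta_j\to v(0)$. By \eqref{growth}, $\Theta_{W_j}(0,4\theta)\le C_0\delta_j^2$. Apply Lemma \ref{cacc} with $r=\theta$ and $p=p_j$, divide by $\delta_j^2$, and let $j\to\infty$:
$$\frac12\le\frac Cm+Cm^2\theta^{-n}\int_{B_{4\theta}^+}|v-v(0)|^2\le\frac Cm+Cm^2\theta^2.$$
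Here $C$ is independent of $m$, $\theta$ and the sequence. Choosing $m$ large and then $\theta$ small gives a contradiction. \qed

\begin{corollary}\label{reg}
There are $\epsilon_0,C>0$ and $\alpha\in(0,1)$ such that, if $x_0\in\overline H$, $W\in\cM_{\epsilon_0}(B_r(x_0))$ and $\Theta_W(x_0,r)\le\epsilon_0^2$, then
$$|W(x)-W(\tilde x)|\le C\,\Theta_W(x_0,r)^{1/2}\big(|x-\tilde x|/r\big)^\alpha\quad\text{for }x,\tilde x\in B_{r/4}^+(x_0).$$
\end{corollary}

\pf By \eqref{growth}, $\Theta_W\le2^{n-2}C_0\epsilon_0^2$ on every ball in $B_{r/2}(x_0)$. If $\epsilon_0$ is small, Lemma \ref{decay} can thus be iterated on every basic ball there. Define $\alpha$ by $\theta^{2\alpha}=\frac12$. Lemma \ref{basic} then gives
$$\Theta_W(x,s)\le C(s/r)^{2\alpha}\Theta_W(x_0,r)\quad\text{for }x\in B_{r/4}^+(x_0),\ s\le r/4,$$
and Morrey's Dirichlet growth lemma applies. \qed

\subsection{Size of the Singular Set}

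For a subspace $L\subset\R^n$, let $\nabla_L$ denote the gradient in the directions of $L$. The next lemma takes the place of both the compactness theorem and the analysis of tangent maps.

\begin{lemma}\label{pinch}
For every $\Lambda>0$ there is $\eta\in(0,\epsilon_0]$ with the following property. If $W\in\cM_\eta(B_1)$ and $\epsilon_0^2\le\Theta_W(0,r)\le\Lambda$ for all $r\in(0,1]$, then
$$\int_{B_1^+}|\nabla_LW|^2\ge\eta\quad\text{for every $(n-2)$-dimensional subspace }L\subset\Gamma_0.$$
\end{lemma}

\pf Write $x=(y,z)\in\R^{n-2}\times\R^2$, with $z_2=x_n$. After a rotation, $L=\{z=0\}$. If the lemma fails, there are $W_j\in\cM_{\kappa_j}(B_1)$, obeying the two bounds on $\Theta$, with $\kappa_j\to0$ and $\nabla_yW_j\to0$ in $L^2(B_1^+)$. We may assume that the measures $\mu_j=E(W_j;\cdot)$ converge weakly to a measure $\mu$ in $B_1$.

\smallskip
\noindent{\it Step} 1 (concentration on $L$). Let $e\in L$ and $\psi\in C_c^\infty(B_1)$. For small $|t|$, $\phi(x)=x+t\psi(x)e$ is a diffeomorphism that preserves $H$ and has Jacobian $1+t\partial_e\psi$. The matrix $\nabla W_j(D\phi)^{-1}$ differs from $\nabla W_j$ by $O(|\partial_eW_j|)$. Thus
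$$E(W_j\circ\phi^{-1};B_1)=\int(1+t\partial_e\psi)\,d\mu_j+o(1)\quad\text{as }j\to\infty.$$
Almost minimality gives $t\int\partial_e\psi\,d\mu\ge0$ for both signs of $t$. So $\partial_e\mu=0$, and near the origin $\mu=dy\otimes\nu$ for a measure $\nu$ in the $z$-plane.

For fixed small $s>0$, the energy measures of $W_j(s\,\cdot)$ converge in $B_4$ to $dy\otimes\nu(s\,\cdot)$. As $s\to0$, the measures $\nu(s\,\cdot)$ converge to the point mass at $0$ of weight $c=\nu(\{0\})$. Replacing $W_j$ by $W_j(s_j\,\cdot)$, with $s_j\to0$ slowly enough, we may therefore assume that $W_j\in\cM_{\kappa_j}(B_4)$ and
\begin{equation}\label{flat}
\int_{B_4^+}|\nabla_yW_j|^2\to0,\qquad E(W_j;\cdot)\rightharpoonup\mu:=c\,\mathcal H^{n-2}|_L\quad\text{in }B_4.
\end{equation}
Since still $E(W_j;B_1)\ge\epsilon_0^2$, we have $c>0$.

\smallskip
\noindent{\it Step} 2 (cutting off). Let $G=\{|y|\le3,\ \frac12\le|z|\le2\}\subset B_4$. The energy of $W_j$ near $G$ tends to zero. The set $G\cap\overline H$ is compact and connected, and it meets $\Gamma_0$. By Corollary \ref{reg}, there are $p_j\in M$ with $W_j-p_j\to0$ uniformly on it. Take a smooth function $0\le\chi\le1$ with $\chi=1$ outside $G$ and $\chi=0$ near $\{|y|\le2,\ |z|=1\}$, and set
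$$\widetilde W_j=\cR\big(p_j+\chi(W_j-p_j),\ \chi f(W_j)\big).$$
By \eqref{adm}, this map is admissible for large $j$. It equals $W_j$ outside $G$ and $p_j$ where $\chi=0$, and $E(\widetilde W_j;G)\to0$. In particular, \eqref{flat} also holds for $\widetilde W_j$.

\smallskip
\noindent{\it Step} 3 (shrinking the cross-sections). Let
$$K=\{|y|\le2,\ |z|\le1\},\qquad K'=K\cap\{|y|\ge1\},\qquad \lambda(y)=(|y|-1)_+.$$
Put $V_j=\widetilde W_j$ outside $K$, and in $K$ put
$$V_j(y,z)=\begin{cases}\widetilde W_j\big(y,z/\lambda(y)\big)&\text{if }|z|<\lambda(y),\\ p_j&\text{if }|z|\ge\lambda(y).\end{cases}$$
Note that $\lambda=1$ when $|y|=2$. Near any point off $L$, $V_j$ is either the constant $p_j$ or the composition of $\widetilde W_j$ with a bi-Lipschitz map preserving $H$. As $L$ is a null subset of $\Gamma_0$, $V_j$ is admissible once its energy is finite.

Where $|z|<\lambda(y)$, write $z=\lambda w$. Then $dz=\lambda^2dw$ and
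$$\nabla_zV_j=\lambda^{-1}\nabla_z\widetilde W_j,\qquad \nabla_yV_j=\nabla_y\widetilde W_j-\lambda^{-1}(w\cdot\nabla_z\widetilde W_j)\otimes\nabla\lambda,$$
with the right sides evaluated at $(y,w)$. Since $\lambda\le1$ and $|\nabla\lambda|\le1$ in $K$,
$$E(V_j;K)\le\int_{K'\cap H}\Big((1+2|z|^2)|\nabla_z\widetilde W_j|^2+2|\nabla_y\widetilde W_j|^2\Big).$$
By \eqref{flat}, the upper limit of the right side is at most $\mu(K')$, because $z=0$ on the support of $\mu$. Comparing $W_j$ with $V_j$ on $K\cup G$, we obtain $\mu(\operatorname{int}K)\le\mu(K')$. This says that $c\,2^{n-2}\le c\,(2^{n-2}-1)$, which contradicts $c>0$. \qed

\noindent{\bf Proof of Theorem \ref{main}.} By Lemma \ref{mono}, there is $\Lambda$ with $\Theta_U(b,r)\le\Lambda$ whenever $|b|,r\le R_0/2$. Take $\eta$ from Lemma \ref{pinch}. By \eqref{almost}, we can fix $R\le R_0/4$ with $U\in\cM_\eta(B_{2R})$. Let $Z$ be the set of points of $\Gamma_0\cap B_R$ that have no neighborhood in which $U$ is H\"older continuous. It suffices to prove (i) and (ii) for $Z$.

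For $b\in Z$ and $r\le R$, Corollary \ref{reg} gives $\Theta_U(b,r)\ge\epsilon_0^2$. So Lemma \ref{pinch} applies to $U(b+r\,\cdot)$. It says that the quadratic form
$$q_{b,r}(\xi)=r^{2-n}\int_{B_r^+(b)}|\xi\cdot\nabla U|^2,\qquad \xi\in\Gamma_0,$$
has trace at least $\eta$ on every $(n-2)$-dimensional subspace of $\Gamma_0$. For an upper bound, let $b'\in\Gamma_0\cap B_R$ and $d=|b'-b|\le R$. Writing $b'-b=(x-b)-(x-b')$ under the integral, we get
\begin{equation}\label{split}
q_{b,r}(b'-b)\le2r^2\min\{\Lambda,D(b,r)\}+2r^{2-n}(r+d)^nD(b',r+d).
\end{equation}

(i) If $n=3$, then $q_{b,r}(\xi)\ge\eta|\xi|^2$ for all $\xi\in\Gamma_0$. Suppose that points $b\in Z\setminus\{b'\}$ accumulate at some $b'\in\Gamma_0\cap B_R$. For $\sigma\in(0,1)$ and $r=\sigma d$, \eqref{split} gives
$$\eta\le2\sigma^2\Lambda+16\sigma^{-1}D(b',2d).$$
Let $d\to0$, using \eqref{defect}, and then let $\sigma\to0$. This is a contradiction, so $Z$ is discrete.

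(ii) List the eigenvalues of $q_{b,r}$ in increasing order. The first $n-2$ add up to at least $\eta$, so the $(n-2)$-th is at least $\eta/n$. If $L_{b,r}$ is the span of the first $n-3$ eigenvectors, it follows that
\begin{equation}\label{lower}
q_{b,r}(\xi)\ge\frac\eta n\dist(\xi,L_{b,r})^2.
\end{equation}
Fix $s>n-3$, and let $\sigma\in(0,\frac12)$ be chosen below. By \eqref{defect}, $Z$ is the union of the sets
$$Z_l=\{b\in Z:\ D(b,2R/l)\le\sigma^2\eta\},\qquad l=1,2,\dots.$$
Let $b\in Z_l$ and $r\le R/l$. By \eqref{split} and \eqref{lower}, $Z_l\cap B_r(b)$ lies within distance $C(n)\sigma r$ of the $(n-3)$-plane $b+L_{b,r}$. It is therefore covered by at most $C'(n)\sigma^{3-n}$ balls of radius $\sigma r$ centered in $Z_l$. Choose $\sigma$ so that $C'(n)\sigma^{s+3-n}\le\frac12$. Start from a finite cover of $Z_l$ by balls of radius $R/l$ centered in $Z_l$, and refine it repeatedly in this way. Each refinement at least halves the sum of the $s$-th powers of the radii. Hence $\mathcal H^s(Z_l)=0$ for all $l$, and $\mathcal H^s(Z)=0$. As $s>n-3$ was arbitrary, $\dim_HZ\le n-3$. \qed

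\end{document}
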